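\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The smoothest average in $L^p$]{The smoothest average in $L^p$ and its dependence on the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the smoothest average problem in $L^p(\R^d)$ for all $1\leq p\leq\infty$. Given a convex window $K\subset\R^d$ and a positive integer $k$, the problem is to minimize
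\[
\sup_{0\neq f\in L^p(\R^d)}\frac{\|(-\Delta)^{k/2}(u*f)\|_{L^p(\R^d)}}{\|f\|_{L^p(\R^d)}}
\]
over the kernels $u$ of integral one supported in $K$. Earlier solutions treat low orders in dimension one with $p=2$. For the Euclidean ball, we determine the $k$-th root of the optimal constant up to an absolute factor, for all $p$, $k$ and $d$. For fixed $k$, the constant has order $d^{\frac k\pi\arcsin|1-2/p|}$. For the unit ball of $\ell^q$, we find the exact exponent of growth in $d$ for every $p$, $q$ and $k$. It has two phase transitions. The constant is bounded independently of the dimension when $|1-2/p|<\cos(\pi/q)$, and it grows like a power of $d$ when $|1-2/p|>\cos(\pi/q)$. For $1<p<\infty$, the same laws hold for the discrete derivatives $\nabla^k$ on $\Z^d$ in the limit of large windows.
\end{abstract}

\maketitle

\section{Introduction}

Replacing a function $f$ on $\R^d$ by a local average $u*f$ makes it smoother, and one may ask which kernel $u$ does this best at a prescribed scale. Steinerberger \cite{Steinerberger} turned this into an extremal problem by minimizing the norm of $f\mapsto\nabla(u*f)$ on $L^2$. He suggested that other function spaces should be considered too, and he listed higher derivatives and higher dimensions among his open problems.

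Kravitz and Steinerberger \cite{KS} fixed the scale by means of the support of the kernel. They worked in $\ell^2(\Z)$ with kernels on $\{-n,\dots,n\}$ of sum one, and showed that the least norm of $f\mapsto\nabla^k(u*f)$ is $2/(2n+1)$ when $k=1$. Richardson \cite{Richardson} found the constant for $k=2$. Gait\'an, Garz\'on and Madrid \cite{GGM} used Zolotarev polynomials to solve the case $k=3$, and they also treated $k=4$ and $k=6$ for kernels with non-negative Fourier transform. In all these solutions, Plancherel's theorem reduces the question to a problem about polynomials in one variable. For $p\notin\{1,2,\infty\}$, there is no comparable formula for the norm of a convolution operator.

In this paper we study the problem for every $p$, every order and every dimension. Given an origin-symmetric convex body $K\subset\R^d$, which we call the \emph{window}, let
\begin{equation}\label{eq:def}
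C_{k,p}(K)=\inf_u\ \sup_{0\neq f\in L^p(\R^d)}\frac{\|(-\Delta)^{k/2}(u*f)\|_{p}}{\|f\|_{p}},
\end{equation}
where $u$ runs over the real smooth functions supported in $K$ with $\int u=1$. As in the discrete problem, $u$ may change sign. We write $B_q^d$ for the unit ball of the $\ell^q$-norm on $\R^d$. All our answers are expressed through the number
\begin{equation}\label{eq:a}
a=a(p)=\frac2\pi\arccos\left|1-\frac2p\right|,
\end{equation}
which equals $1$ for $p=2$ and $0$ for $p\in\{1,\infty\}$.

Our first main result concerns the Euclidean ball.

\begin{theorem}\label{thm:ball}
There are absolute constants $c,C>0$ such that, for all $1\leq p\leq\infty$ and all positive integers $k$ and $d$,
\[
c\,k^{\frac{1+a}2}(k+d)^{\frac{1-a}2}\leq C_{k,p}(B_2^d)^{1/k}\leq C\,k^{\frac{1+a}2}(k+d)^{\frac{1-a}2}.
\]
In particular, $C_{k,p}(B_2^d)$ is comparable to $d^{\frac k\pi\arcsin|1-2/p|}$, with constants depending only on $k$.
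\end{theorem}

\begin{remark}
The exponent of $d$ is $0$ for $p=2$ and $k/2$ for $p=\infty$. In between, it is strictly smaller than the value $k|1/2-1/p|$ suggested by interpolation. For instance, $C_{1,4}(B_2^d)$ has order $d^{1/6}$ rather than $d^{1/4}$.
\end{remark}

The kernels that attain this order are built from the multipliers $W(|\xi|^2)$, where
\[
W(t)=\Gamma(b)\sum_{j\geq0}\frac{(-b^at)^j}{j!\,\Gamma(b+aj)}
\]
is Wright's generalized Bessel function \cite{Wright}. For $p=2$ this is an ordinary Bessel multiplier, and for $p\in\{1,\infty\}$ it is the Gaussian. The two bounds match for the following reason.
\begin{enumerate}
\item The heat operator $e^{z\Delta}$ is a contraction on $L^p$ for $|\arg z|\leq\pi a/2$. The function $W$ is a superposition of such operators that uses this whole sector, and its kernel has very small tails.
\item For a kernel $v$, the integral $\int v(x)e^{-c|x|^2}dx$ is at most the $L^p$ operator norm of $v$ when $|\arg c|\leq\pi(1-a)/2$. If $v$ has compact support, this integral is entire in $c$. It then obeys a Markov-type inequality at the vertex of the sector.
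\end{enumerate}

For $p\neq2$, the ball therefore admits no smoothing estimate that is uniform in the dimension. Our second main result shows that such estimates do hold for $B_q^d$ once $q$ passes a threshold depending on $p$.

\begin{theorem}\label{thm:free}
Let $1<p<\infty$ and $2/a<q\leq\infty$, that is, $|1-2/p|<\cos(\pi/q)$. Then, for every positive integer $k$,
\[
\sup_{d\geq1}C_{k,p}(B_q^d)<\infty.
\]
\end{theorem}

The third main result gives the rate of growth for all $p$ and $q$. It shows that the threshold $2/a$ is sharp, and that there is a second transition at $q=2/(1+a)$.

\begin{theorem}\label{thm:exponent}
Let $1\leq p,q\leq\infty$ and let $k$ be a positive integer. Then
\[
C_{k,p}(B_q^d)=d^{\,k\sigma(p,q)+o(1)}\qquad\text{as }d\to\infty,
\]
where, with the convention $2/0=\infty$,
\[
\sigma(p,q)=
\begin{cases}
\dfrac1{q(1+a)},&1\leq q\leq\dfrac2{1+a},\\[3mm]
\dfrac1q-\dfrac a2,&\dfrac2{1+a}\leq q\leq\dfrac2a,\\[3mm]
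0,&\dfrac2a\leq q\leq\infty.
\end{cases}
\]
\end{theorem}

For $1<p<\infty$, the first range requires kernels of a different type. They are concentrated near the vectors with about $d^{1/(1+a)}$ non-zero coordinates.

\begin{remark}
Changes of sign are essential. If $u\geq0$ is supported in $B_q^d$ and has integral one, then $\int|x_i|u\leq d^{-1/q}$ for some $i$. Hence $|\widehat u(\tau e_i)|\geq1/2$ for $\tau=d^{1/q}/2$, and the supremum in \eqref{eq:def} is at least $2^{-k-1}d^{k/q}$. On the other hand, $\sigma(p,q)<1/q$ whenever $1<p<\infty$ and $q<\infty$.
\end{remark}

Finally, we return to the discrete problem. For $f:\Z^d\to\mathbb C$, let $\nabla^kf$ be the array of all its forward differences of order $k$, measured at each point in the Euclidean norm. Let
\[
C_{k,p,n}(K)=\inf_u\sup_{0\neq f\in\ell^p(\Z^d)}\frac{\|\nabla^k(u*f)\|_{\ell^p(\Z^d)}}{\|f\|_{\ell^p(\Z^d)}},
\]
where $u:\Z^d\cap nK\to\R$ has sum one. For $K=[-1,1]$ and $p=2$, these are the constants of \cite{KS,Richardson,GGM}.

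\begin{theorem}\label{thm:lattice}
Let $1<p<\infty$. For every window $K$, the limit $\lim_{n\to\infty}n^kC_{k,p,n}(K)$ exists. It is comparable to $C_{k,p}(K)$, with constants depending only on $k$ and $p$.
\end{theorem}

Table \ref{table} lists the exponents for the three most common windows. Outside the cases covered by Theorems \ref{thm:ball} and \ref{thm:free}, we do not determine the factor $d^{o(1)}$ in general. In particular, boundedness at the critical value $q=2/a$ is left open for $p\notin\{1,2,\infty\}$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|}
\hline
&Cross-polytope $B_1^d$&Ball $B_2^d$&Cube $B_\infty^d$\\ \hline
$p=2$&$1/2$&$0$&$0$\\ \hline
$p\in\{4/3,4\}$&$3/5$&$1/6$&$0$\\ \hline
$p\in\{1,\infty\}$&$1$&$1/2$&$0$\\ \hline
General $p$&$1/(1+a)$&$(1-a)/2$&$0$\\ \hline
\end{tabular}
\medskip
\caption{The exponent $\sigma(p,q)$.}\label{table}
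\end{table}

Several of our tools come from earlier work. The sector of contractivity is due to Bakry \cite{Bakry} and to Liskevich and Perelmuter \cite{LP}; see Epperson \cite{Epperson} for Gaussian kernels. The complementary angle is that of the functional calculus of Carbonaro and Dragi\v cevi\'c \cite{CD}. Markov inequalities at a corner go back to Szeg\H{o} \cite{Szego}, and Eskenazis and Ivanisvili \cite{EI} combined them with complex contractivity to prove polynomial inequalities on the Hamming cube. The smoothness in $L^p$ of the uniform average over a convex body was studied by M\"uller \cite{Muller} and Bourgain \cite{Bourgain} in connection with maximal functions. The case $q=\infty$ of Theorem \ref{thm:free} is close to the estimates in \cite{Bourgain}, and the product operators in Section \ref{sec:sparse} are of the kind used there and by Pisier \cite{Pisier}. Their approximation by terms of low degree is an $L^p$ counterpart of the approximation of the AND function by Nisan and Szegedy \cite{NS}.

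\subsection{Organization of the paper}
Section \ref{sec:ball} collects the basic tools and contains the proof of Theorem \ref{thm:ball}. In Section \ref{sec:free} we show that the contractivity of complex Gaussians is stable under perturbation, and we deduce Theorem \ref{thm:free}. Section \ref{sec:small} treats the range $q\leq2/(1+a)$ and completes the proof of Theorem \ref{thm:exponent}. Theorem \ref{thm:lattice} is proved in Section \ref{sec:lattice}.

\section{Case of the Euclidean ball}\label{sec:ball}

\subsection{Preliminaries: Sectors and test functions}
Throughout the paper,
\[
\phi=\frac{\pi a}2,\qquad\theta=\frac\pi2-\phi=\arcsin\left|1-\frac2p\right|,\qquad\gamma=1+a=2-\frac{2\theta}\pi,
\]
and $S_\alpha=\{z\neq0:|\arg z|\leq\alpha\}$. We put $\widehat v(\xi)=\int v(x)e^{-i\xi\cdot x}dx$ and $\langle f,h\rangle=\int fh$. For $\Re z>0$, the heat kernel $g_z(x)=(4\pi z)^{-d/2}e^{-|x|^2/(4z)}$ has Fourier transform $e^{-z|\xi|^2}$. Its dimension will be clear from the context.

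Let $\|v\|_{M_p}$ be the norm of $f\mapsto v*f$ on the complex space $L^p$. It is a non-decreasing function of $|1/2-1/p|$, and $\|v\|_{M_2}=\|\widehat v\|_\infty$, while $\|v\|_{M_1}$ is the total variation $\|v\|_1$.

The infimum in \eqref{eq:def} does not change if we admit complex distributions of mass one supported in $K$, because we may take the real part, mollify and shrink slightly. Dilations and convolution powers give
\begin{equation}\label{eq:scaling}
C_{k,p}(rK)=r^{-k}C_{k,p}(K),\qquad C_{jk,p}(K)\leq j^{jk}C_{k,p}(K)^j.
\end{equation}
The case $j=2$ shows that it is enough to prove our lower bounds for even $k$. For the upper bounds we use
\begin{equation}\label{eq:moment}
\|(-\Delta)^{1/2}v\|_{M_p}\leq2\|v\|_{M_p}^{1/2}\|\Delta v\|_{M_p}^{1/2}.
\end{equation}
This follows from $(-\Delta)^{1/2}=\frac1{2\sqrt\pi}\int_0^\infty(1-e^{t\Delta})t^{-3/2}dt$, since $\|(1-e^{t\Delta})v\|_{M_p}$ is at most $\min(2\|v\|_{M_p},t\|\Delta v\|_{M_p})$.

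If $u$ is supported in $K$, then $\widetilde u=u*\mathbf 1_K/|K|$ is supported in $2K$ and has the same integral. Moreover, $\|\Delta^m\widetilde u\|_{M_p}\leq\|\Delta^mu\|_{M_p}$, and
\begin{equation}\label{eq:L1}
\|\Delta^m\widetilde u\|_1\leq|2K|^{1/2}\|\Delta^m\widetilde u\|_2\leq2^{d/2}\|\Delta^mu\|_{M_p}.
\end{equation}

The upper bounds rest on the following theorem from \cite{LP}; see also \cite{HKV}.

\begin{lemma}[Liskevich--Perelmuter]\label{lem:LP}
Let $(T_t)$ be a strongly continuous semigroup of self-adjoint, positivity preserving operators on $L^2$ of a $\sigma$-finite measure space, with $\|T_tf\|_\infty\leq\|f\|_\infty$. For $1<p<\infty$, its holomorphic extension $T_z$ is a contraction on $L^p$ for $z\in S_\phi$.
\end{lemma}

In particular, $\|g_z\|_{M_p}\leq1$ if $z\in S_\phi$ and $\Re z>0$. This also holds for $p\in\{1,\infty\}$, where $\phi=0$.

For the lower bounds, let $1<p<\infty$. We call $\omega:\R^d\to\mathbb C$ a \emph{$p$-test function} if
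\[
\omega(x-y)=\int F(x,s)G(y,s)\,d\mu(s),\qquad\|F(x,\cdot)\|_{L^{p'}(\mu)}\leq1,\quad\|G(y,\cdot)\|_{L^p(\mu)}\leq1,
\]
for all $x,y$, where $\mu$ is $\sigma$-finite and $F,G$ are measurable. This class contains the characters. It is preserved by complex conjugation, by composition with linear maps, by tensor products, and by averaging a measurable family of representations against a probability measure. The first part of the next lemma is due to Herz \cite{Herz}.

\begin{lemma}\label{lem:test}
Let $1<p<\infty$.
\begin{enumerate}
\item If $\omega$ is a $p$-test function and $v\in L^1$, then $|\int\omega v|\leq\|\omega v\|_{M_p}\leq\|v\|_{M_p}$.
\item For every $c\in S_\theta$, the Gaussian $e^{-c|x|^2}$ is a $p$-test function.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\langle(\omega v)*f,h\rangle=\int\langle v*(G(\cdot,s)f),F(\cdot,s)h\rangle\,d\mu(s)$. By H\"older's inequality and Fubini's theorem, the modulus of this integral is at most $\|v\|_{M_p}\|f\|_p\|h\|_{p'}$. Since $\int\omega v=\widehat{\omega v}(0)$, part (1) follows.

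For part (2), take $t\in\R$, $f(x)=e^{-(1+it)|x|^2}$ and $h=\overline f|f|^{p-2}$. Then $\|f\|_p\|h\|_{p'}=(\pi/p)^{d/2}$, and
\[
\frac{\int h(x-s)f(y-s)\,ds}{\|f\|_p\|h\|_{p'}}=e^{-c|x-y|^2},\qquad c=\frac{(1+it)(p-1-it)}p.
\]
As $t$ varies, $\tan(\arg c)=t(p-2)/(p-1+t^2)$ takes every value of modulus at most $|p-2|/(2\sqrt{p-1})=\tan\theta$. A dilation adjusts $|c|$.
\end{proof}

\begin{lemma}\label{lem:two}
Let $0\leq\vartheta\leq\pi/2$, $\gamma'=2-2\vartheta/\pi$ and $N\geq0$. Suppose that an entire function $\Phi$ satisfies $|\Phi|\leq M$ on the rays $\arg c=\pm\vartheta$, and $|\Phi|\leq Me^N$ on the circle $|c|=R$. Then
\[
|\Phi(c)|\leq M\exp\big(2N(|c|/R)^{1/\gamma'}\big)\qquad\text{for }|c|\leq R.
\]
\end{lemma}

\begin{proof}
The rays cut the disk into circular sectors of opening at most $\pi\gamma'$. A power map sends each of them onto the unit half-disk, and it sends $c$ to a point of modulus $r\leq(|c|/R)^{1/\gamma'}$. The harmonic measure of the semicircle at that point is at most $\frac4\pi\arctan r\leq2r$. It remains to use the subharmonicity of $\log|\Phi|$.
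\end{proof}

Lastly, for an integer $b\geq3$, let
\[
d\kappa_b(\zeta)=\frac{\Gamma(b)}{2\pi i}\,e^\zeta\zeta^{-b}\,d\zeta,
\]
and let $\int_{(N)}$ denote integration along the line $\Re\zeta=N$. Laplace's formula gives $\int_{(N)}\zeta^{-s}d\kappa_b=\Gamma(b)/\Gamma(b+s)$ for $s\geq0$, so $\kappa_b$ has mass one. Also,
\begin{equation}\label{eq:kappa}
\int_{(N)}|\zeta|^s\,|d\kappa_b|\leq\tfrac12\Gamma(b)e^NN^{s-b+1}\leq e^NN^s\qquad(N\geq b,\ 0\leq s\leq b-2).
\end{equation}
If a function is bounded and holomorphic on $\Re\zeta\geq b$, its integral against $\kappa_b$ does not depend on $N\geq b$.

\subsection{The sharp order of growth}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:ball}]
We may assume that $k=2m$. Let $u$ be an admissible kernel for $B_2^d$, and put $M=\|\Delta^mu\|_{M_p}$ and $D=d+m$. Consider the entire function
\[
\Phi(c)=\int\Delta^m\widetilde u(x)\,e^{-c|x|^2}dx.
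\]
By Lemma \ref{lem:test}, $|\Phi|\leq M$ on $S_\theta$. For $p\in\{1,\infty\}$ this holds as well, because then $\|\Delta^m\widetilde u\|_1\leq M$. By \eqref{eq:L1}, $|\Phi(c)|\leq2^{d/2}Me^{4|c|}\leq Me^{5D}$ for $|c|=D$. Lemma \ref{lem:two} now gives
\[
|\Phi(c)|\leq Me^{10m}\qquad\text{for }|c|=r:=D(m/D)^\gamma.
\]
On the other hand, $\Delta^m|x|^{2m}$ is constant and $\int\widetilde u=1$. After integrating by parts, we see that the $m$-th Taylor coefficient of $\Phi$ has modulus
\[
\frac{\Delta^m|x|^{2m}}{m!}=2^m\prod_{j=0}^{m-1}(d+2j)\geq2^m\max(d^m,m!)\geq(D/e)^m.
\]
Cauchy's estimate yields $M^{1/m}\geq e^{-11}Dr=e^{-11}m^{1+a}D^{1-a}$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:ball}]
Let $m=\lceil k/2\rceil$, $D=d+m$, $b=m+2$ and $N=3D$. Let $\rho$ be the $(2m+1)$-fold convolution of the uniform density on $[0,1/(2m+1)]$. It is a probability density on $[0,1]$ with $\|\rho^{(l)}\|_1\leq(6m)^l$ for $l\leq2m$. Define
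\[
U=\int_0^1\rho(t)\int_{(b)}g_z\,d\kappa_b(\zeta)\,dt,\qquad z=1+\frac t2\Big(\frac N\zeta\Big)^a.
\]
For $\Re\zeta\geq b$, the point $z$ lies in $S_\phi$ and in a compact subset of the right half-plane. Thus $U$ is a radial Schwartz function with $\int U=1$. Since $\Delta g_z=2(\zeta/N)^a\partial_tg_z$, we may integrate by parts in $t$. Lemma \ref{lem:LP} and \eqref{eq:kappa} then give, for $0\leq j\leq m$,
\begin{equation}\label{eq:U}
\|\Delta^jU\|_{M_p}\leq(12m)^j\,e^b\Big(\frac bN\Big)^{aj}\leq e^{3m}\big(12m^{1+a}D^{-a}\big)^j.
\end{equation}

Next, we remove the tail of $U$. Write $U(x)=F(s)$ with $s=|x|^2$, and move the line of integration to $\Re\zeta=N$. There $|z-1|\leq1/2$, so $|z|\geq1/2$ and $\Re(1/z)\geq2/3$. By \eqref{eq:kappa}, $|F^{(l)}(s)|\leq e^{N-s/6}$ for every $l\geq0$. Let
\[
R^2=144D,\qquad\chi(s)=\int_{-\infty}^{s/R^2-1}\rho,\qquad T(x)=(\chi F)(|x|^2).
\]
Then $U-T$ is supported in $\sqrt2R\,B_2^d$, and $T$ vanishes for $s\leq R^2$. For $l\leq2m$ we have $|\chi^{(l)}|\leq1$, and hence $|(\chi F)^{(l)}(s)|\leq2^le^{N-s/6}$.

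In the variable $s$, the Laplacian is $\mathcal D=4s\partial^2+2d\partial$. Its powers are differential operators with non-negative coefficients. Therefore $|\Delta^jT|\leq P_j(s)e^{N-s/6}$ for $j\leq m$, where $P_j=e^{-2s}\mathcal D^je^{2s}$. These polynomials satisfy
\[
P_0=1,\qquad P_{j+1}=\big(4s(\partial+2)^2+2d(\partial+2)\big)P_j.
\]
For $j\leq D$, the derivative of $(s+D)^j$ is at most $(s+D)^j$, coefficient by coefficient. By induction, $P_j\leq36^j(s+D)^j$ in the same sense. Using $(s+D)^j\leq(18m)^je^{(s+D)/18}$ and $\int e^{-|x|^2/18}dx\leq e^{3D}$, we obtain
\begin{equation}\label{eq:T}
\|\Delta^jT\|_1\leq(648m)^je^{7D-R^2/18}=(648m)^je^{-D}\qquad(0\leq j\leq m).
\end{equation}
In particular, $\|T\|_1\leq1/2$. Note also that $e^{-D}\leq(m/D)^m\leq(m/D)^{aj}$.

Let $u$ be obtained from $U-T$ by normalizing its integral and shrinking its support to $B_2^d$. By \eqref{eq:U} and \eqref{eq:T}, there is an absolute constant $C$ such that
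\[
\|\Delta^ju\|_{M_p}\leq C^m\big(m^{1+a}D^{1-a}\big)^j\qquad(0\leq j\leq m).
\]
For $k=2m$, take $j=m$. For $k=2m-1$, apply \eqref{eq:moment} to $\Delta^{m-1}u$.
\end{proof}

\section{Case of the \texorpdfstring{$\ell^q$}{lq} balls with \texorpdfstring{$q>2/a$}{q>2/a}}\label{sec:free}

We now replace the Gaussian by a tensor power of a one-dimensional kernel with thinner tails. Since the number of factors is unbounded, each factor has to be an exact contraction. The next lemma provides this.

\begin{lemma}\label{lem:stable}
Let $1<p<\infty$, $p\neq2$, and $0<\alpha<\phi$. There is $\eta>0$ with the following property. If $z\in S_\alpha$, $|z|=1$, and $h:\R\to\mathbb C$ is an even function with
\[
\int h=1\qquad\text{and}\qquad\int(1+x^2)\,|h(x)-g_z(x)|\,dx\leq\eta,
\]
then $\|h\|_{M_p}\leq1$.
\end{lemma}

\begin{proof}
Choose $p_0$ close to $p$ and $\lambda\in(0,1)$ such that $1/p=(1-\lambda)/p_0+\lambda/2$ and $\pi a(p_0)/2>\alpha$. Let $\mu$ be an even probability measure with $\int x^2d\mu\leq1$, and put
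\[
T_\eps=g_z+\eps(\mu-g_z).
\]
By Lemma \ref{lem:LP} and convexity, $\|T_\eps\|_{M_{p_0}}\leq1$ for $\eps\in[0,1]$. Moreover,
\[
|\widehat\mu(\xi)-e^{-z\xi^2}|\leq2\min(1,\xi^2),\qquad|e^{-z\xi^2}|\leq1-c_\alpha\min(1,\xi^2),
\]
with $c_\alpha>0$. Hence $\|T_\eps\|_{M_2}\leq1$ for all complex $\eps$ with $|\eps|\leq c_\alpha/2$.

Apply Stein's interpolation theorem \cite{Stein56} on the strip $0\leq\Im w\leq1$ to the family $T_{\eps(w)}$, where $\eps(w)=(s_1+s_2\sin w)^2$ and $s_1,s_2$ are small real numbers. It shows that $T_\eps$ is a contraction on $L^p$ for $\eps=(s_1+is_2\sinh\lambda)^2$. These values fill a disk $|\eps|\leq4\eta$, where $\eta>0$ does not depend on $z$ or $\mu$.

Now write $h-g_z=\sum_{j=0}^3i^jh_j$ with even functions $0\leq h_j\leq|h-g_z|$. Each
\[
\mu_j=\frac{h_j}\eta+\Big(1-\frac1\eta\int h_j\Big)\delta_0
\]
is an even probability measure with second moment at most one. Since $\sum_ji^j=0$ and $\sum_ji^j\int h_j=0$, we have
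\[
h=\frac14\sum_{j=0}^3\big(g_z+4\eta\,i^j(\mu_j-g_z)\big).
\]
This is an average of four contractions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:free}]
The balls $B_q^d$ increase with $q$. We may thus assume that $q<\infty$ and, by Theorem \ref{thm:ball}, that $p\neq2$. Then $q>2$ and $\alpha:=\pi/q<\phi$. For $z\in S_\alpha$ we have $\Re z^{-q/2}\geq0$. Given $\eps>0$, define
\[
\varphi_z(x)=\lambda_\eps\,g_z(x)\exp\big(-\eps|x|^qz^{-q/2}\big),\qquad x\in\R,
\]
where $\lambda_\eps$ is chosen so that $\int\varphi_1=1$. By scaling and analytic continuation, $\int\varphi_z=1$ for all $z\in S_\alpha$.

As $\eps\to0$, the integral $\int(1+x^2)|\varphi_z-g_z|$ tends to zero and $\int(1+x^2)|\varphi_z''|$ stays bounded, uniformly for $z\in S_\alpha$ with $|z|=1$. By Lemma \ref{lem:stable}, we can fix $\eps,r>0$ so that
\[
\|\varphi_z+sz\varphi_z''\|_{M_p}\leq1\qquad(s\in\mathbb C,\ |s|\leq r)
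\]
for these $z$. By dilation, the same holds for all $z\in S_\alpha$. The $d$-th tensor power of this kernel is again a contraction, and its derivative at $s=0$ is $z\Delta\varphi_z^{\otimes d}$. Cauchy's estimate gives
\[
\|\varphi_z^{\otimes d}\|_{M_p}\leq1,\qquad\|\Delta\varphi_z^{\otimes d}\|_{M_p}\leq\frac1{r|z|}.
\]

Put $z=\zeta^{-2/q}$ with $\Re\zeta>0$. Then
\[
\varphi_z^{\otimes d}(x)=\lambda_\eps^d\,g_z(x)\,e^{-\eps\zeta\|x\|_q^q}
\]
is a bounded holomorphic function of $\zeta$ with values in $L^1(\R^d)$. Let $u=\int_{(3)}\varphi_z^{\otimes d}\,d\kappa_3(\zeta)$. Then $\int u=1$, and \eqref{eq:kappa} gives
\[
\|u\|_{M_p}\leq e^3,\qquad\|\Delta u\|_{M_p}\leq3e^3/r.
\]
Moving the line of integration to $\Re\zeta=N$, we find that
\[
\int_{\eps\|x\|_q^q\geq2}|u|\leq\lambda_\eps^d(\cos\alpha)^{-d/2}\,e^{-2N}e^N.
\]
Letting $N\to\infty$ shows that $u$ is supported in $(2/\eps)^{1/q}B_q^d$. Neither $\eps$ nor $r$ depends on $d$. The case $k=1$ now follows from \eqref{eq:moment} and a dilation, and the general case follows from \eqref{eq:scaling}.
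\end{proof}

\section{Case of the \texorpdfstring{$\ell^q$}{lq} balls with \texorpdfstring{$q\leq2/a$}{q<=2/a}}\label{sec:small}

The main work concerns the range $q\leq2/\gamma$. The intermediate range will follow from inclusions between the balls. In this section, constants may depend on $p$, $q$, $k$ and $\eps$, but not on $d$.

\subsection{Kernels concentrated near sparse vectors}\label{sec:sparse}

\begin{proposition}\label{prop:sparse}
For all $1\leq p,q\leq\infty$ and $\eps>0$, we have $C_{1,p}(B_q^d)\leq Cd^{1/(q\gamma)+2\eps}$.
\end{proposition}

\begin{proof}
We may assume that $\eps$ is small and $d$ is large. Put $L=\log d$, and suppose first that $1<p<\infty$.

Let $\rho$ be the normalized restriction of the one-dimensional Gaussian $g_{1/2}$ to $[-L,L]$, and let $P=\rho*\rho$. Then $\|P-g_1\|_1\leq Ce^{-L^2/2}$. We claim that
\[
h_z=e^{-z}\delta_0+(1-e^{-z})P
\]
satisfies $\|h_z\|_{M_p}\leq1$ for $z\in S_\phi$. Following Rota \cite{Rota}, give $\R^2$ the measure $\rho(y-x)\,dx\,dy$, and let $E_1$ and $E_2$ be the conditional expectations given $x$ and given $y$. Lemma \ref{lem:LP} applies to the semigroup $T_z=e^{-z}I+(1-e^{-z})E_2$. If $f$ depends only on $x$, then $E_1T_zf=h_z*f$, which proves the claim.

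Consider the measure-valued polynomial
\[
\Pi(\beta)=\big(\delta_0+\beta(P-\delta_0)\big)^{\otimes d}=\sum_{j=0}^d\beta^j\,\Pi_j.
\]
It satisfies $\|\Pi(\beta)\|_1\leq e^{2d|\beta|}$ and $\Pi(1-e^{-z})=h_z^{\otimes d}$. The measure $\Pi_j$ lives on the vectors with at most $j$ non-zero coordinates, each of modulus at most $2L$. Let $N=\lceil d^{1/\gamma+\eps}\rceil\leq d$, and let $Y$ be the span of $\Pi_0,\dots,\Pi_{N-1}$. Every element of $Y$ is supported in $2LN^{1/q}B_q^d$.

Let $\Lambda$ be a linear functional on finite measures that vanishes on $Y$ and has norm at most one with respect to $\|\cdot\|_{M_p}$. The polynomial $\Lambda(\Pi(\beta))$ has a zero of order at least $N$ at the origin, and it is bounded by $e^{2N}$ for $|\beta|=N/d$. It is therefore bounded by $e^{-N}$ for $|\beta|\leq r:=e^{-3}N/d$. Consequently, $\Lambda(h_z^{\otimes d})$ is bounded by $1$ on $S_\phi$, and by $e^{-N}$ on the part of $S_\phi$ where $|z|\leq r$.

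The map $z\mapsto z^{1/a}$ sends the sector onto a half-plane. Hence the harmonic measure of $\partial S_\phi\cap\{|z|\leq r\}$ at the point $t=L^2$ is $\frac2\pi\arctan\big((r/t)^{1/a}\big)\geq\frac12(r/t)^{1/a}$. Since $N(N/d)^{1/a}\geq d^{\eps\gamma/a}$, we get
\[
|\Lambda(h_t^{\otimes d})|\leq\exp\Big(-\frac N2\Big(\frac rt\Big)^{1/a}\Big)\leq e^{-L^2}
\]
for large $d$. We also have $\|h_t^{\otimes d}-g_1\|_1\leq Cde^{-L^2/2}$. By the Hahn--Banach theorem, there is $Q\in Y$ with
\[
\|Q-g_1\|_{M_p}\leq d^{-3}.
\]
In particular, $|\widehat Q(0)-1|\leq d^{-3}$.

Let $\varphi$ be a smooth product probability density on $[-1/d,1/d]^d\subset B_q^d$ with $\|\Delta\varphi\|_1\leq Cd^3$, and put $u=Q*\varphi/\widehat Q(0)$. Lemma \ref{lem:LP} and Cauchy's estimate give $\|\Delta g_1\|_{M_p}\leq1/\sin\phi$. Thus $\|u\|_{M_p}\leq C$, and
\[
\|\Delta u\|_{M_p}\leq2\big(\|\Delta g_1\|_{M_p}+d^{-3}\|\Delta\varphi\|_1\big)\leq C.
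\]
Since $u$ is supported in $(2LN^{1/q}+1)B_q^d$, the result follows from \eqref{eq:moment} and \eqref{eq:scaling}.

If $p\in\{1,\infty\}$, then $\gamma=1$. In the last paragraph, replace $g_1$ by $w=\int_1^2g_s\,ds$, which satisfies $\|\Delta w\|_1\leq2$. Take for $Q$ the restriction of $w$ to $[-L,L]^d\subset Ld^{1/q}B_q^d$. Then $\|Q-w\|_1\leq d^{-3}$ for large $d$, and the same argument applies.
\end{proof}

\subsection{Test functions of slow growth}
For $q<2$, the Gaussians $e^{-c|x|^2}$ grow too fast outside $S_\theta$ to give the right bound. We replace the exponential by an entire function of order $1/\gamma$, at the price of an arbitrarily small loss in the angle. In this subsection and the next one, $1<p<\infty$ and $p\neq2$.

\begin{lemma}\label{lem:cos}
There is $\delta>0$ such that $1-\beta(1-\cos x)$ is a $p$-test function on $\R$ for all complex $\beta$ with $|\beta-1/2|\leq\delta$.
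\end{lemma}

\begin{proof}
The set of admissible $\beta$ is convex, is closed under conjugation, and contains $0$ and $1$. It is enough to show that it contains a non-real number $\beta_0$, because $1/2$ is then an interior point of the convex hull of $0,1,\beta_0,\overline{\beta_0}$.

On the circle with normalized measure, take $f(s)=1+\eps\cos s$ and $h=\overline f|f|^{p-2}$. Then $\int fh=\|f\|_p\|h\|_{p'}$. Since $h$ is even,
\[
\frac{\int h(x-s)f(y-s)\,ds}{\|f\|_p\|h\|_{p'}}=1-\beta_0\big(1-\cos(x-y)\big),\qquad\beta_0=\frac{\eps\int h(s)\cos s\,ds}{\int fh}.
\]
A Taylor expansion gives $\beta_0=\frac12\big(|\eps|^2+(p-2)\eps\Re\eps\big)+O(|\eps|^3)$. This is not real when $\eps$ is a small positive multiple of $1+i$.
\end{proof}

\begin{lemma}\label{lem:Omega}
Let $0<\vartheta<\theta$. There is an entire function $\Omega$ with
\[
\Omega(0)=1,\qquad\Omega'(0)\neq0,\qquad|\Omega(t)|\leq\exp\big(C_\vartheta|t|^{1/\gamma}\big)\quad(t\in\mathbb C),
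\]
such that $y\mapsto\Omega(c|y|^2)$ is a $p$-test function on $\R^2$ whenever $\arg c=\pm\vartheta$.
\end{lemma}

\begin{proof}
We take $\Omega=(1+W)/2$, where
\[
W(t)=\int_{(b)}\exp\big(-t(b/\zeta)^a\big)\,d\kappa_b(\zeta)
\]
is Wright's function and $b$ is a large integer. Its Taylor coefficients are real, $W(0)=1$, and $W'(0)=-b^a\Gamma(b)/\Gamma(b+a)$. On moving the line of integration to $N=b+|t|^{1/\gamma}$, we get $|W(t)|\leq\exp(N+|t|(b/N)^a)$. This is the required bound for $|t|\geq1$. For $|t|\leq1$, use $|W(t)|\leq1+C|t|$.

By dilation and conjugation, it remains to consider $c=e^{i\vartheta}$. Write $\zeta=b(1+i\eta)$ and $c_\eta=c(1+i\eta)^{-a}$. Then $|c_\eta|\leq1$ and $|\arg c_\eta|\leq\vartheta+\phi<\pi/2$. Therefore,
\begin{equation}\label{eq:nu}
W(c|y|^2)=e^{-c|y|^2}+\int_{\R^2}\cos(\xi\cdot y)\,\nu(\xi)\,d\xi,\qquad\nu=\int_{(b)}(g_{c_\eta}-g_c)\,d\kappa_b,
\end{equation}
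and $\int\nu=0$. The formula for $g_z$ on $\R^2$ shows that $|g_{c_\eta}(\xi)-g_c(\xi)|\leq C|\eta|e^{-|\xi|^2/C}$ for all $\eta\in\R$. By Stirling's formula, $|d\kappa_b|\leq C\sqrt b\,(1+\eta^2)^{-b/2}d\eta$. Hence
\begin{equation}\label{eq:nusmall}
|\nu(\xi)|\leq Cb^{-1/2}e^{-|\xi|^2/C},
\end{equation}
with $C$ independent of $b$.

Let $\varpi$ be the harmonic measure of the sector $\{0<\arg z<\theta\}$ at the point $c$. The function $z\mapsto e^{-z|y|^2}$ is bounded and holomorphic there. Separating the two sides of the sector, we obtain
\begin{equation}\label{eq:poisson}
e^{-c|y|^2}=\int_{\arg z=\theta}e^{-z|y|^2}d\varpi(z)+\int_{\R^2}\cos(\xi\cdot y)\,\mu(\xi)\,d\xi,\qquad\mu=\int_0^\infty g_s\,d\varpi(s).
\end{equation}
On $[1,\infty)$, the density of $\varpi$ is at least a constant times $s^{-1-\pi/\theta}$. The values $s\in[1+|\xi|^2,2+2|\xi|^2]$ alone give $\mu(\xi)\geq C^{-1}(1+|\xi|^2)^{-1-\pi/\theta}$.

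By \eqref{eq:nusmall}, we can fix $b$ so large that $|\nu|\leq2\delta\mu$, with $\delta$ as in Lemma \ref{lem:cos}. Put $\beta=(1+\nu/\mu)/2$. From \eqref{eq:nu}, \eqref{eq:poisson} and $\int\nu=0$, we deduce that
\[
\Omega(c|y|^2)=\int_{\arg z=\theta}\frac{1+e^{-z|y|^2}}2\,d\varpi(z)+\int_{\R^2}\Big(1-\beta(\xi)\big(1-\cos(\xi\cdot y)\big)\Big)\mu(\xi)\,d\xi.
\]
The two measures on the right are positive, and their masses add up to one. By Lemmas \ref{lem:test} and \ref{lem:cos}, this is an average of $p$-test functions.
\end{proof}

\subsection{A Markov-type inequality}

\begin{proposition}\label{prop:markov}
Let $1\leq q\leq2/\gamma$ and $\eps>0$. Let $w$ be supported in $2B_q^d$, with $\|w\|_{M_p}\leq A$ and $\|w\|_1\leq e^dA$. Then, for every $\tau>0$,
\[
\Big|\sum_{j=1}^d\int w(x)\big(1-\cos\tau x_j\big)\,dx\Big|\leq CA\,d^\eps\tau^{q\gamma}.
\]
\end{proposition}

\begin{proof}
Choose $0<\vartheta<\theta$ so that $\gamma'=2-2\vartheta/\pi\leq\gamma+\eps$, and let $\Omega$ be given by Lemma \ref{lem:Omega}. Put $\psi(s)=2-2\cos s$ and $\iota(s)=(\cos s,\sin s)$, so that $\psi(s-t)=|\iota(s)-\iota(t)|^2$. If $\arg c=\pm\vartheta$, we may substitute $\iota(s)$ and $\iota(t)$ into the representation of $\Omega(c|x-y|^2)$. This shows that $\Omega(c\psi(s))$ is a $p$-test function on $\R$. By Lemma \ref{lem:test}, the entire function
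\[
\Phi(c)=\int w(x)\prod_{j=1}^d\Omega\big(c\,\psi(\tau x_j)\big)\,dx
\]
is bounded by $A$ on the rays $\arg c=\pm\vartheta$.

Since $\psi(s)\leq\min(s^2,4)$ and $q\leq2/\gamma$, we have $\psi(s)^{1/\gamma}\leq4|s|^q$. The assumption on the support of $w$ gives
\[
|\Phi(c)|\leq e^dA\exp\big(C|c|^{1/\gamma}\tau^q\big).
\]
Thus $|\Phi|\leq Ae^{Cd}$ on the circle of radius $R=(d/\tau^q)^\gamma$. By Lemma \ref{lem:two}, $|\Phi|\leq CA$ on the circle of radius $Rd^{-\gamma'}$, and so $|\Phi'(0)|\leq CAd^\eps\tau^{q\gamma}$. Finally, $\Phi'(0)=\Omega'(0)\sum_j\int w(x)\psi(\tau x_j)\,dx$.
\end{proof}

\begin{proposition}\label{prop:lower}
Let $1\leq q\leq2/\gamma$. Then $C_{k,p}(B_q^d)\geq d^{k/(q\gamma)-o(1)}$.
\end{proposition}

\begin{proof}
We may assume that $k=2m$. Let $u$ be an admissible kernel, and let $M=\|\Delta^mu\|_{M_p}$. If $M>d^k$ there is nothing to prove, so suppose that $M\leq d^k$. Let $U$ be convolution with $\widetilde u$, and let $A=\|\widetilde u\|_{M_p}\geq1$. A smooth function $v$ with compact support in the slab $|x_1|\leq2$ satisfies $\|v\|_2\leq2\|\Delta v\|_2$, by Poincar\'e's inequality. Together with the second inequality in \eqref{eq:L1}, this gives
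\[
\|\widetilde u\|_1\leq|2B_q^d|^{1/2}\|\widetilde u\|_2\leq2^{m+d/2}M\leq e^d
\]
for large $d$.

The norm $A$ may be much larger than $\int\widetilde u=1$. We first modify $\widetilde u$ so that these two quantities become comparable. Define $t>0$ by $t^mM=4^{-m}/8$, and let $H=I-(I-e^{t\Delta})^m$. This is a linear combination of $e^{t\Delta},\dots,e^{mt\Delta}$, and the absolute values of its coefficients add up to less than $2^m$. In the operator norm of $L^p$,
\[
\|U-UH\|\leq t^mM,\qquad\|U-HUH\|\leq(1+2^m)t^mM<\tfrac12.
\]
Hence there are $f$ and $h$ with $\|f\|_p=\|h\|_{p'}=1$ and $|\langle UHf,Hh\rangle|\geq A/2$. Put
\[
\omega(x)=\int Hf(s-x)\,Hh(s)\,ds,\qquad w=\omega\widetilde u.
\]
Since $\omega(x-y)=\int Hh(s+x)Hf(s+y)\,ds$, the function $4^{-m}\omega$ is a $p$-test function. Therefore,
\begin{equation}\label{eq:w}
\|w\|_{M_p}\leq4^mA,\qquad\|w\|_1\leq4^me^dA,\qquad|\widehat w(0)|=|\langle UHf,Hh\rangle|\geq A/2.
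\end{equation}

Next, we show that $\widehat w$ is small at high frequencies. Let $E$ be multiplication by $e^{i\xi\cdot x}$. The integral kernel of $e^{s_1\Delta}Ee^{s_2\Delta}$ has modulus
\[
\exp\Big(-\frac{s_1s_2|\xi|^2}{s_1+s_2}\Big)\,g_{s_1+s_2}(x-y),
\]
so $\|HEH\|\leq4^me^{-t|\xi|^2/2}$. We have $\widehat w(\xi)=\langle UEHf,E^{-1}Hh\rangle$. Writing $U=(U-UH)+UH$, we get
\[
|\widehat w(\xi)|\leq4^mt^mM+8^mAe^{-t|\xi|^2/2}.
\]
Define $\tau>0$ by $8^me^{-t\tau^2/2}=1/8$. Then $|\widehat w(\xi)|\leq A/4$ for $|\xi|=\tau$. By \eqref{eq:w} and Proposition \ref{prop:markov},
\[
\frac{dA}4\leq\Big|\sum_{j=1}^d\int w(x)(1-\cos\tau x_j)\,dx\Big|\leq CA\,d^\eps\tau^{q\gamma}.
\]
The ratio $\tau^{2m}/M$ depends only on $m$. We conclude that $M\geq C^{-1}d^{k(1-\eps)/(q\gamma)}$.
\end{proof}

\subsection{The exponent for all windows}

\begin{proof}[Proof of Theorem \ref{thm:exponent}]
We begin with a general lower bound. If $K$ lies in a slab $|x\cdot e|\leq r$ with $|e|=1$, then the restriction of $\widehat u$ to the line $\R e$ is the Fourier transform of an admissible kernel for $[-r,r]$. Hence
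\begin{equation}\label{eq:slab}
C_{k,p}(K)\geq C_{k,2}(K)\geq r^{-k}C_{k,2}([-1,1]),
\end{equation}
and the last constant is positive by Theorem \ref{thm:ball}. For $K=B_q^d$ we may take $r=\min(1,d^{1/2-1/q})$.

Suppose that $p=2$. Since $B_q^d$ contains $rB_2^d$, Theorem \ref{thm:ball} and \eqref{eq:slab} show that $C_{k,2}(B_q^d)$ has order $r^{-k}$, as claimed.

Now let $1<p<\infty$ and $p\neq2$. For $q\leq2/\gamma$, the result follows from Propositions \ref{prop:sparse} and \ref{prop:lower} together with \eqref{eq:scaling}. For $q>2/a$, it follows from Theorem \ref{thm:free} and \eqref{eq:slab}. For $2/\gamma\leq q\leq2/a$, take any $q_1>2/a$. Then
\[
d^{1/q_1-1/q}B_{q_1}^d\subset B_q^d\subset d^{\gamma/2-1/q}B_{2/\gamma}^d.
\]
The first inclusion gives $C_{k,p}(B_q^d)\leq C_{q_1}d^{k(1/q-1/q_1)}$, and we let $q_1$ decrease to $2/a$. The second one gives
\[
C_{k,p}(B_q^d)\geq d^{-k(\gamma/2-1/q)}\,d^{k/2-o(1)}=d^{k(1/q-a/2)-o(1)}.
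\]

Finally, let $p\in\{1,\infty\}$, so that $\sigma(p,q)=1/q$. The upper bound follows from Proposition \ref{prop:sparse} and \eqref{eq:scaling}. For the lower bound, note that $C_{k,p}\geq C_{k,p_1}$ for every $p_1$, and that $\sigma(p_1,q)\to1/q$ as $p_1\to\infty$.
\end{proof}

\section{Relation between the discrete and continuous constants}\label{sec:lattice}

Let $C^\nabla_{k,p}(K)$ be defined by \eqref{eq:def} with $(-\Delta)^{k/2}$ replaced by $\nabla^k$, the array of all partial derivatives of order $k$. As before, the infimum may be taken over distributions.

\begin{proof}[Proof of Theorem \ref{thm:lattice}]
Stein's theorem on the Riesz transforms \cite{Stein83} states that $\|\nabla f\|_p$ and $\|(-\Delta)^{1/2}f\|_p$ are comparable, with constants depending only on $p\in(1,\infty)$. It extends to functions with values in a Hilbert space, by applying it to Gaussian linear combinations of their coordinates. Iterating, we see that $C^\nabla_{k,p}(K)$ and $C_{k,p}(K)$ are comparable, with constants depending only on $k$ and $p$. It remains to prove that
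\begin{equation}\label{eq:limit}
\lim_{n\to\infty}n^kC_{k,p,n}(K)=C^\nabla_{k,p}(K).
\end{equation}

Let $u$ be a smooth admissible kernel, and put $u_n(j)=n^{-d}u(j/n)$. Then $u_n$ is supported in $nK$ and $\sum_ju_n(j)\to1$. By smoothness, $n^k\nabla^ku_n$ differs by $o(1)$ in $\ell^1(\Z^d)$ from
\[
v_n(j)=n^{-d}\int_{[0,1]^d}\int_{[0,1]^d}(\nabla^ku)\Big(\frac{j+x-y}n\Big)\,dx\,dy.
\]
To convolve with $v_n$ is to convolve $\nabla^ku$ with a function that is constant on the cubes of the grid $n^{-1}\Z^d$, and then to average over these cubes. Its norm is thus at most that of convolution with $\nabla^ku$ on $L^p$. This shows that the upper limit in \eqref{eq:limit} is at most $C^\nabla_{k,p}(K)$.

Conversely, let $A$ be the lower limit. Along a subsequence, choose discrete kernels $u_n$ whose norms are $(A+o(1))n^{-k}$, and put $\mu_n=\sum_ju_n(j)\delta_{j/n}$. Let $\nabla_n$ denote the gradient formed by difference quotients of step $1/n$. Decomposing $\R^d$ into translates of $n^{-1}\Z^d$, we get
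\begin{equation}\label{eq:mun}
\|\nabla_n^k(\mu_n*f)\|_p\leq(A+o(1))\|f\|_p.
\end{equation}
Let $f$ be smooth and supported in a fixed ball. Then $\mu_n*f$ vanishes outside a bounded set that does not depend on $n$. Summing its differences $k$ times in the first variable, we obtain $\|\mu_n*f\|_p\leq C\|f\|_p$, with $C$ independent of $n$. The same bound applies to the derivatives of $f$. By the Sobolev embedding theorem, the measures $\mu_n$ form a bounded sequence of distributions.

A further subsequence converges to a distribution $u$ of mass one supported in $K$. For $f\in C_c^\infty$, the functions $\nabla_n^k(\mu_n*f)=\mu_n*\nabla_n^kf$ converge pointwise to $\nabla^k(u*f)$. By \eqref{eq:mun} and Fatou's lemma, $\|\nabla^k(u*f)\|_p\leq A\|f\|_p$. Hence $C^\nabla_{k,p}(K)\leq A$, which proves \eqref{eq:limit}.
\end{proof}

\end{document}
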